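\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cla}{Claim}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IC}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\gap}{\par\vspace{4mm}}

\title[The local-global principle of linear dependence]{The counterexamples to the local-global principle of linear dependence for semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a semiabelian variety over a number field. Jossen and Perucca showed that, even if $G$ is abelian, a point can lie in a subgroup modulo almost all primes without lying in that subgroup. We characterise all such pairs for every $G$, and we classify the semiabelian varieties which carry no such pair over any number field.
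\end{abstract}

\maketitle

Let $0\to L\to G\xrightarrow{\pi}A\to 0$ be an extension of an abelian variety $A$ by a torus $L$ over a number field $k$. Given a point $P$ and a finitely generated subgroup $X$ of $G(k)$, we say that $P$ lies \emph{locally} in $X$ if $(P\bmod\fp)\in(X\bmod\fp)$ for almost all primes $\fp$ of $k$. Gajda asked whether on an abelian variety this forces $P\in X$. Jossen and Perucca \cite{JP} gave a counterexample on the cube of an elliptic curve, in which $X$ does not even contain a non-zero multiple of $P$. We therefore consider three principles. They assert that, whenever $P$ lies locally in $X$,
\begin{itemize}
\item[(Ex)] $P\in X$;
\item[(Tor)] $P\in X+G(k)_\tors$;
\item[(Mul)] some non-zero multiple of $P$ is in $X$.
\end{itemize}
Our purpose is to describe all counterexamples, and to find the varieties which have none.

\gap
Schinzel \cite{Schi} proved (Ex) for $\Gm$ and disproved it for $\Gm^2$. Jossen \cite{J1} proved (Ex) for geometrically simple abelian varieties. Extending work of Weston \cite{We}, Banaszak and Kraso\'n \cite{BK} proved (Tor) for abelian varieties whose geometrically simple factors satisfy $e\le d$, in the notation introduced below. They also gave a counterexample on the square of a CM elliptic curve. For results under hypotheses on $X$, see \cite{Pe1} and the survey \cite{Pe2}. The theorems just quoted concern abelian varieties, tori and their products. On other semiabelian varieties the points of Jacquinot and Ribet \cite{JR} intervene. Nguyen-Dang \cite{Ng} recently showed that the orders of the reductions of their torsion translates can have unexpected common divisors.

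\gap
Fix an embedding $\bar k\subset\IC$. Write $T_G=H_1(G(\IC),\IZ)$ and $V_G=T_G\otimes\IQ$, and define $V_A$, $V_L$ likewise. Let $\Gamma\subseteq G(k)$ be a finitely generated group, and choose a surjection $Y\to\Gamma$ with $Y$ free abelian of finite rank. We use the same letter for an element of $Y$ and for its image. The Hodge realisation of the 1--motive $[Y\to G]$ is
$$T=\{(v,y)\in\Lie G(\IC)\times Y\mid \exp v=y\},\qquad V=T\otimes\IQ,$$
see \cite[\S10]{De}. We have $T/T_G=Y$. The Lie algebra $\fh\subseteq\End V$ of the Mumford--Tate group preserves the flag $V\supseteq V_G\supseteq V_L$. Let $\fu\subseteq\fh$ consist of the elements acting as zero on $V/V_G$, on $V_G/V_L=V_A$ and on $V_L$. Put $\fz=\fh\cap\Hom(V/V_G,V_L)$.

A \emph{grading} is an element $w\in\fh$ which acts on $V/V_G$, $V_A$, $V_L$ as $0$, $1$, $2$ respectively. Then $V=\ker w\oplus V_G$, and the projection $T\to V_G$ induces a homomorphism
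$$\rho_w\colon Y\to V_G/T_G=G(\bar k)_\tors .$$
If $y$ maps to a torsion point, then $(0,y)\in V$ is a Hodge class and is killed by $\fh$. Hence $\rho_w$ factors through $\Gamma$ and is the identity on $\Gamma_\tors$.

For a field $F\supseteq\IQ$, let $\Sigma(F)\subseteq\Hom(\Gamma,F)$ be the cone of all linear forms
$$\lambda f+\mu z .$$
Here $f\colon\Gamma\to V_A\otimes F$ is induced by an element of $\fu\otimes F$, the map $z$ lies in $\fz\otimes F$, and $\lambda,\mu$ are linear forms on $V_A\otimes F$ and $V_L\otimes F$.

\begin{thm}\label{A}
Let $G$ be any semiabelian variety over $k$, and take $\Gamma=X+\IZ P$.
\begin{enumerate}
\item The point $P$ lies locally in $X$ if and only if $\rho_w(P)\in\rho_w(X)$ for every grading $w$.
\item Some non-zero multiple of $P$ lies locally in $X$ if and only if every form in the Zariski closure of $\Sigma(\IC)$ which vanishes on $X$ vanishes at $P$.
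\end{enumerate}
\end{thm}

Neither criterion refers to primes or to Galois groups. For an abelian variety and $X=\langle X_1,\dots,X_s\rangle$, we shall see that the first one reads as follows. Take the smallest algebraic subgroup of $A^{s+1}$ containing $(P,X_1,\dots,X_s)$, and its component through this point. Then every torsion point $(P',X_1',\dots,X_s')$ of that component must satisfy $P'\in\langle X_1',\dots,X_s'\rangle$.

\gap
Suppose now that $L=0$ or $L=\Gm$, and let $q\in A^\vee(k)$ be the class of $G$, with $q=0$ if $L=0$. For each $k$--simple isogeny factor $B$ of $A$ put $D=\End_kB\otimes\IQ$ and $U=H_1(B(\IC),\IQ)$. Let $e$ be the multiplicity of $B$ in $A$, and set
$$d=\dim_DU,\qquad r=\dim_D(B(k)\otimes\IQ),$$
$$n=\dim_D\big(\{\varphi(q)\mid\varphi\in\Hom_k(A^\vee,B)\}\otimes\IQ\big),\qquad m=e-n .$$
Define $\epsilon$ according to the Albert type of $D$:
$$\begin{array}{c|cccc}
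\text{type}&\mathrm I&\mathrm{II}&\mathrm{III}&\mathrm{IV}\\ \hline
\epsilon&1&0&-2&-1
\end{array}$$
A polarisation of $B$ gives an involution $*$ of $D$ and an alternating form $\omega$ on $U$. We have $\omega=\tr h$ for a unique non-degenerate skew-hermitian form $h\colon U\times U\to D$, linear in the first variable, where $\tr\colon D\to\IQ$ is the reduced trace. Call $B$ \emph{exceptional} if it has type III, if $d=2$, and if $h$ becomes hyperbolic over $\IQ_\ell$ for every prime $\ell$.

\begin{thm}\label{B}
Suppose that the torus $L$ is split. If $\dim L\ge2$, all three principles fail. If $\dim L\le1$, the following holds.
\begin{enumerate}
\item {\rm(Mul)} is true if and only if each factor $B$ has $r\le d$, or has $m\le d$ and $e\le 2d+\max(\epsilon,0)$.
\item {\rm(Tor)} is true if and only if each factor $B$ has $r\le d$, or has $\max(m,n)\le d$, or has $m\le d$ and $e\le 2d+\epsilon$.
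\item {\rm(Ex)} is true if each factor $B$ has $m\le d$ and satisfies one of the conditions
$$n=0;\qquad e\le d+\epsilon;\qquad e=1\text{ and $B$ is exceptional}.$$
If all endomorphisms of $A$ are defined over $k$, this criterion is necessary and sufficient for {\rm(Ex)} to be true over every finite extension of $k$.
\end{enumerate}
\end{thm}

Every $G$ meets the hypotheses on $L$ and on the endomorphisms after a finite extension, and each principle descends to subfields. So Theorem \ref{B} decides, for every semiabelian variety, whether it has a counterexample over some number field. For abelian varieties, (Tor) and (Mul) amount to $\min(e,r)\le d$, and $e\le d$ implies (Ex). The example of \cite{JP} has $e=3$, $r\ge3$ and $d=2$.

\gap
For an illustration, let $E$ be an elliptic curve whose endomorphisms are defined over $k$. Let $G_n$ be the extension of $E^n$ by $\Gm$ given by $n\ge1$ points of $E(k)$ which are independent over $\End E$. The principles hold for $G_n$ exactly in the following ranges:
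$$\begin{array}{l|ccc}
&\text{(Ex) over all finite extensions}&\text{(Tor)}&\text{(Mul)}\\ \hline
E\text{ without CM}&n\le3&n\le5&n\le5\\
E\text{ with CM}&\text{never}&n=1&n\le2
\end{array}$$
Thus the three principles are distinct. Moreover, the three points which give the counterexample on $E^3$ in \cite{JP} define an extension $G_3$ of $E^3$ with no counterexample at all.

We do not give a numerical criterion over a field which does not split $L$, although Theorem \ref{A} and Claim \ref{c3} apply there. For (Ex) over a single field, no criterion in terms of the above invariants exists; see the remark after Claim \ref{c3}.

\gap
We turn to the proofs, assuming $G\ne0$. The use of 1--motives for this problem goes back to \cite{J1}. A subscript $\ell$ denotes extension of scalars to $\IZ_\ell$ or $\IQ_\ell$. The Galois group of $k$ acts on
$$T_\ell=\varprojlim_j\ \{(Q,y)\in G(\bar k)\times Y\mid \ell^jQ=y\}\big/\{(y,\ell^jy)\mid y\in Y\}.$$
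Let $\fl$ be the Lie algebra of its image. Our main tool is Jossen's theorem \cite[Theorem 1]{J2}, which states that
$$\fu_\ell\subseteq\fl\subseteq\fh_\ell .$$
By Bogomolov's theorem on homotheties \cite{Bo}, some element of $\fl$ acts as $1$ on $V_{A,\ell}$. If $A\neq0$, the Weil pairing shows that it acts as $2$ on $V_{L,\ell}$. If $A=0$, the cyclotomic character provides an element acting as $2$. Hence $\fl$ contains an $\ell$--adic grading, that is, a grading in $\fh_\ell$. Since $\fu_\ell\subseteq\fl$, it contains all of them.

Gradings are defined by affine-linear equations over $\IQ$, so there is a rational one. We fix it and call it $w_0$. The $\ell$--adic gradings form the affine space $w_0+\fu_\ell$, and each of them defines a map $\rho_w\colon\Gamma\to G[\ell^\infty]$.

Call $\fp$ \emph{good} if, over the local ring at $\fp$, the group $G$ prolongs to an extension of an abelian scheme by a torus and the points of $\Gamma$ are integral. Let $\fP$ be a place of $\bar k$ above a good prime, and denote reduction at $\fP$ by a bar. An $\ell$--adic grading $w$ \emph{describes} $\fP$ if, for all $y\in\Gamma$, the $\ell$--primary part of $\bar y$ is the reduction of $\rho_w(y)$. For abelian varieties, the next statement is close to results of Pink \cite{Pi}.

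\begin{cla}\label{c1}
{\rm(a)} Every place above a good prime, even one dividing $\ell$, is described by an $\ell$--adic grading.

{\rm(b)} Every $\ell$--adic grading describes a place above each prime in a set of positive density.
\end{cla}

\begin{proof}
Given $\fP$, choose an integer $\nu\ge1$ killing $\bar\Gamma$. Let $V_\ell\bar G$ be the rational Tate module of the geometric points of $\bar G$, and define
$$\theta\colon V_\ell\to V_\ell\bar G,\qquad (Q_j,y_j)_j\mapsto\nu^{-1}(\nu\bar Q_j)_j .$$
This map is equivariant for the decomposition group, and on $V_{G,\ell}$ it is the reduction map. An element $\tilde y\in T$ above $y$ is represented by a sequence $(Q_j,y)_j$. Write $\nu=\ell^s\nu'$ with $\ell\nmid\nu'$. The class of $\nu'\theta(\tilde y)$ in $\bar G[\ell^\infty]$ is $\nu\bar Q_s=\nu'\bar y$. So the class of $\theta(\tilde y)$ is the $\ell$--primary part of $\bar y$. Consequently, projection onto $V_{G,\ell}$ along any complement killed by $\theta$ computes the $\ell$--primary part of the reduction.

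Let $\sigma$ be a positive power of a Frobenius element at $\fP$. Since $\bar G$ has finitely many points over a finite field, $\sigma-1$ is injective on $V_\ell\bar G$. Therefore $\theta$ kills every vector killed by a power of $\sigma-1$.

(a) As $\fl\subseteq\fh_\ell$, we can take $\sigma$ to act through the Mumford--Tate group. Its semisimple part $\sigma_s$ lies in that group too. Conjugation by $\sigma_s$ is a semisimple automorphism of $\IQ_\ell w_0\oplus\fu_\ell$ which is trivial modulo $\fu_\ell$, so it fixes a grading $w$. Then $\sigma_s$ preserves $\ker w$. It acts trivially there, because $\ker w\cong V_\ell/V_{G,\ell}$. Thus $\theta(\ker w)=0$, and $w$ describes $\fP$.

(b) As $w\in\fl$, the Galois image contains $\sigma_0=\exp(\ell^jw)$ for large $j$. For $\sigma$ near $\sigma_0$, the map $\sigma-1$ is invertible on $V_{G,\ell}$. The projection onto $V_{G,\ell}$ along $\ker(\sigma-1)$ is
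$$\big((\sigma-1)|_{V_{G,\ell}}\big)^{-1}(\sigma-1),$$
which is continuous in $\sigma$. Since $\ker(\sigma_0-1)=\ker w$, this projection induces $\rho_w$ for all $\sigma$ in a neighbourhood of $\sigma_0$. Chebotarev's theorem finishes the proof.
\end{proof}

Part (1) of Theorem \ref{A} follows. Indeed, $\rho_w$ is a locally constant function of the $\ell$--adic grading $w$, and the rational gradings are dense. So the $\ell$--adic maps $\rho_w$ are exactly the $\ell$--primary parts of the rational ones. Membership in a subgroup of a finite abelian group can be tested on primary parts. Claim \ref{c1}(a) now shows that the criterion is sufficient. Claim \ref{c1}(b) shows that it is necessary, because reduction away from $\ell$ is injective on $G[\ell^\infty]$.

\gap
We identify the eigenspaces of $w_0$ with $Y\otimes\IQ$, $V_A$ and $V_L$. An element of $\fu$ is then a triple of maps
$$f\colon\Gamma\to V_A,\qquad g\colon V_A\to V_L,\qquad z\colon\Gamma\to V_L .$$
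Since $\fu$ is stable under the bracket with $w_0$, the triple $(f,g,z)$ lies in $\fu$ if and only if $(f,g,0)\in\fu$ and $z\in\fz$. The kernel of $w=w_0+(f,g,z)$ consists of the vectors $y-fy+\frac12(gf-z)y$. Hence
\begin{equation}\label{e1}
\rho_w=\rho_{w_0}+f+\tfrac12(z-gf).
\end{equation}
All characters will have values in $\IQ_\ell/\IZ_\ell$ for some $\ell$. A character $\tau$ of $G[\ell^\infty]$ is an element $(\lambda,\mu)$ of the lattice $T_{G,\ell}^*\subset V_{A,\ell}^*\oplus V_{L,\ell}^*$, and
\begin{equation}\label{e2}
\tau\rho_w=\tau\rho_{w_0}+\lambda f+\tfrac12\mu(z-gf)\pmod{\IZ_\ell}.
\end{equation}
Call a character of $\Gamma$ \emph{visible} if it has the form $\tau\rho_w$. By Claim \ref{c1}, a character which factors through one good reduction is visible, and a visible character factors through infinitely many reductions. So, for $P$ and $X$ inside $\Gamma$, the point $P$ lies locally in $X$ if and only if every visible character which kills $X$ kills $P$. Let $c$ be the exponent of the finite group $\rho_{w_0}(\Gamma)\subset G(\bar k)_\tors$.

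\begin{cla}\label{c2}
Every form in the closure of $\Sigma(\IQ_\ell)$ induces a visible character. If $\chi$ is visible, then $c\chi$ is induced by a form in $\Sigma(\IQ_\ell)$.
\end{cla}

\begin{proof}
Given $\lambda f+\mu z$, choose $g$ with $(f,g,0)\in\fu_\ell$. Apply \eqref{e2} with
$$\tau=(\ell^j\lambda,\ell^{3j}\mu),\qquad w=w_0+(\ell^{-j}f,\ell^{-j}g,2\ell^{-3j}z).$$
For large $j$ the terms $\tau\rho_{w_0}$ and $\frac12\ell^j\mu gf$ vanish modulo $\IZ_\ell$, and $\lambda f+\mu z$ remains. Nearby forms induce the same character, which gives the first assertion. The second follows from \eqref{e2}, because $(\lambda-\frac12\mu g)f+\frac12\mu z$ lies in $\Sigma(\IQ_\ell)$.
\end{proof}

We can now prove part (2) of Theorem \ref{A}. The case $P\in X\otimes\IQ$ is trivial. Otherwise, let $\phi_0\colon\Gamma\to\IQ$ be the form with $\phi_0(X)=0$ and $\phi_0(P)=1$. The Zariski closure $Z$ of $\Sigma(\IC)$ is a cone defined over $\IQ$.

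Suppose that $\phi_0\notin Z$, and let $X_1,\dots,X_s$ generate $X$. Some homogeneous polynomial in $\phi(P),\phi(X_1),\dots,\phi(X_s)$ with integer coefficients vanishes for all $\phi\in Z$ but not at $\phi_0$. The pure power of $\phi(P)$ in it has a coefficient $\nu\ne0$. So for every $\ell$ and every $\phi\in\Sigma(\IQ_\ell)$ with $\phi(X)\subseteq\IZ_\ell$, we have $\nu\phi(P)\in\IZ_\ell$. By Claim \ref{c2}, every visible character killing $X$ kills $c\nu P$. Hence $c\nu P$ lies locally in $X$.

Suppose that $\phi_0\in Z$. The cone $\Sigma$ is the image of an affine space under a polynomial map $b$ defined over $\IQ$. Take a curve in $Z$ through $\phi_0$ whose generic point is in the image, and a curve in the source dominating it. Expanding at a point above $\phi_0$ of the smooth completion of the latter, we find a number field $k'$ and a point $a(u)$ over $k'((u))$ with $b(a(u))=\phi_0+O(u)$. After truncation, the coordinates of $a(u)$ are Laurent polynomials. Embed $k'$ in some $\IQ_\ell$ and let $u$ tend to $0$. This shows that $\phi_0$ is in the closure of $\Sigma(\IQ_\ell)$. The forms $\ell^{-j}\phi_0$ therefore induce visible characters. They kill $X$, and no non-zero multiple of $P$ is killed by all of them. Theorem \ref{A} is proved.

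\begin{cla}\label{c3}
Restrict the three principles to points and subgroups contained in a given group $\Gamma$. Then:
\begin{itemize}
\item {\rm(Ex)} holds if and only if all characters of $\Gamma$ are visible;
\item {\rm(Tor)} holds if and only if $\Sigma(\IQ_\ell)$ is dense in $\Hom(\Gamma,\IQ_\ell)$ for every $\ell$;
\item {\rm(Mul)} holds if and only if $\Sigma(\IC)$ is dense in $\Hom(\Gamma,\IC)$.
\end{itemize}
\end{cla}

\begin{proof}
If all characters are visible, then (Ex) holds, because characters separate the points of $\Gamma/X$. Suppose that $\chi$ is not visible. Put $X=\ker\chi$ and choose $P$ such that $\chi(P)$ has order $\ell$. On the kernel of any good reduction $\chi$ is non-zero, so it takes the value $\chi(P)$ there. Thus $P$ lies locally in $X$, but not in $X$.

The same argument shows that (Tor) holds if and only if all characters killing $\Gamma_\tors$ are visible. By Claim \ref{c2}, this is the case if all $\Sigma(\IQ_\ell)$ are dense. Conversely, it implies
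$$\Hom(\Gamma,\IQ_\ell)=\Sigma(\IQ_\ell)+\Hom(\Gamma,\IZ_\ell),$$
and a cone with this property is dense.

The set $\Sigma(\IC)$ is constructible, so its Zariski closure $Z$ is also its classical closure. If it is not dense, choose a surjection $\phi_0\colon\Gamma\to\IZ$ outside $Z$. Theorem \ref{A}(2), with $X=\ker\phi_0$ and $\phi_0(P)=1$, gives a counterexample to (Mul). If it is dense and $P\notin X\otimes\IQ$, choose a rational form $\phi_0$ with $\phi_0(X)=0$ and $\phi_0(P)=1$. The above argument for $\phi_0\in Z$ shows that $P$ does not lie locally in $X$.
\end{proof}

Here is the remark announced earlier. Let $G=E^3$, where $E$ has rank one and no CM. If $E(k)$ is torsion free, then (Ex) holds by Theorem \ref{B}(2). If $E[2]\subseteq E(k)$, then $E(k)$ has three independent characters of order $2$. They cannot all factor through one reduction, whose image is generated by two elements. Together they form a character of $E(k)^3$ which is not visible, so (Ex) fails. The numerical invariants are the same in both cases.

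\gap
We come to Theorem \ref{B}. If $G$ contains $\Gm^2$, the construction of \cite{JP} can be imitated. Let $P=(2,3)$, and let $X$ consist of its images under the integer matrices of trace zero. No non-zero multiple of $P$ is in $X$. Modulo a prime not dividing $6$ we can write $P=(\gamma^a,\gamma^b)$ with coprime $a,b$. Complete $(a,b)$ to a basis of $\IZ^2$. The matrix which is $\mathrm{diag}(1,-1)$ in this basis has trace zero and fixes the reduction of $P$. So (Mul) fails.

\gap
From here on $L$ is $0$ or $\Gm$. We need two known results.
\begin{itemize}
\item[(i)] The pairs $(f,g)$ coming from $\fu$ form the first rational homology of the smallest abelian subvariety of $\Hom(Y,A)\times A^\vee$ which contains a non-zero multiple of $(\pi|_Y,q)$. Here $V_{A^\vee}=\Hom(V_A,V_{\Gm})$. This is part of the description of $\fu$ in \cite{Be} and \cite[Theorem 2 and \S3]{J2}.
\item[(ii)] If $L=\Gm$, every $\alpha\in\Hom_k(A^\vee,A)$ gives a point of $G(k)$ above $(\alpha-\alpha^\vee)(q)$, called a Ribet point. At almost all primes, the order of its reduction divides the square of the order of the reduction of $q$. See \cite{JR} and \cite[Propositions 3.1 and 3.3]{BE}.
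\end{itemize}
For $L=0$, formula \eqref{e1} shows that the $\rho_w$ form a coset of the torsion subgroup of the subvariety in (i). By Claim \ref{c1}(b), this coset lies in the translate of that subvariety through $\pi|_Y$. This justifies the reformulation given after Theorem \ref{A}.

Identify $A$ and $A^\vee$ up to isogeny with $\prod_BB^e$, using the chosen polarisations. We can arrange that the $B$--component of $q$ is $(q_1,\dots,q_n,0,\dots,0)$, where $q_1,\dots,q_r$ is a $D$--basis of $B(k)\otimes\IQ$. A point of $B(k)^e\otimes\IQ$ is written $p=(\sum_ja_{ij}q_j)_i$, with an $e\times r$ matrix $(a_{ij})$ over $D$. The multiples of the point formed by all the $q_j$ are Zariski dense in $\prod_BB^r$. So by (i) the pairs $(f,g)$ are parametrised by $x\in\prod_BU^r$. For a suitable generator of $V_L$, they are given on the $B$--component by
$$f_x(p)=\Big(\sum_ja_{ij}x_j\Big)_i,\qquad g_x(v)=\sum_{i\le n}\omega(v_i,x_i),$$
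where $f_x(y)$ means $f_x(\pi y)$. Let $\Delta=\prod_B\Delta_B\subseteq A(k)\otimes\IQ$ be defined by the conditions
$$a_{ij}=-a_{ji}^*\quad(i,j\le n),\qquad a_{ij}=0\quad(i\le n<j).$$

\begin{cla}\label{c4}
If $\Gamma$ is large enough, then $\pi$ maps $\Gamma_0=\{y\in\Gamma\otimes\IQ\mid\fz y=0\}$ isomorphically onto $\Delta$.
\end{cla}

\begin{proof}
For $L=0$ take $\Gamma=A(k)$. Let $L=\Gm$. If $y\in\Gamma\cap L(k)$ is killed by $\fz$, then $\rho_w(y)=\rho_{w_0}(y)$ for all $w$, by \eqref{e1}. By Claim \ref{c1}(a), the point $cy$ vanishes modulo all good primes, so $cy=0$. This proves injectivity.

The commutators $g_xf_{\tilde x}-g_{\tilde x}f_x$ lie in $\fz$. Their value at $p$ is the sum over $B$ of
$$\sum_{i\le n}\sum_j\big(\omega(a_{ij}\tilde x_j,x_i)+\omega(a_{ij}^*\tilde x_i,x_j)\big).$$
This vanishes for all $x,\tilde x$ exactly when $p\in\Delta$. Hence $\pi\Gamma_0\subseteq\Delta$.

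Let $\nu_\fp$ be the exponent of the reduction of $A(k)$ modulo $\fp$. The space $\Delta$ is spanned by images of points $y\in G(k)$ whose order modulo almost every $\fp$ divides a constant times $\nu_\fp^2$. Indeed, for the skew-hermitian block we use the Ribet points of (ii). For the last $m$ rows, the restriction of $G$ to $B^m$ has torsion class. So a multiple of the map $B^m\to A$ lifts to $G$, and we use the image of $B^m(k)$.

Let $\Gamma$ contain enough of these points to span $\Delta$, and let $\pi\Gamma=A(k)$, which is possible by Hilbert's Theorem 90. For $z\in\fz_\ell$ and $w=w_0+z$ we have $\pi\rho_w=\pi\rho_{w_0}$. So at the primes $\fp\nmid\ell$ given by Claim \ref{c1}(b), the $\ell$--part of $\nu_\fp$ divides $c$. For each of our points $y$, the order of $\rho_w(y)=\rho_{w_0}(y)+\frac12zy$ is therefore bounded independently of $z$. Since $\fz_\ell$ is a vector space, this forces $\fz y=0$.
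\end{proof}

It suffices to test the principles on such large groups $\Gamma$. Let $F$ be $\IC$ or $\IQ_\ell$, and write $D_F=D\otimes_\IQ F$ and $U_F=U\otimes_\IQ F$. We regard $\mu$ as a scalar. If $L=0$, then $n$, $g$ and $z$ vanish and we put $\mu=1$. For $\mu\ne0$ the forms $\mu z$ make up the annihilator of $\Gamma_0$. So the density questions below can be settled after restriction to $\Delta$, one factor $B$ at a time.

As in \cite{BK}, we describe linear forms by means of the trace. An $F$--valued linear form on $\Delta_B$ can be written uniquely as
$$p\mapsto\tfrac12\sum_{i,j\le n}\tr(a_{ij}S_{ji})+\sum_{i\le m}\sum_{j\le r}\tr(a_{n+i,j}N_{ji}),$$
where $S$ is a skew-hermitian $n\times n$ matrix and $N$ is an $r\times m$ matrix over $D_F$. Write $\lambda(v)=\sum_i\omega(v_i,t_i)$ with $t=(t',t'')\in U_F^n\times U_F^m$, and put $x'=(x_1,\dots,x_n)$. For two tuples $x,t$, let $h(x,t)$ be the matrix $(h(x_j,t_i))_{j,i}$. In the coordinates $(S,N)$ we then have
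\begin{equation}\label{e3}
\begin{aligned}
\lambda f_x&=\big(h(x',t')+h(t',x'),\ h(x,t'')\big),\\
\tfrac12g_xf_x&=\big(h(x',x'),\ 0\big).
\end{aligned}
\end{equation}
A \emph{form of rank $s$} will mean a skew-hermitian form on $D_F^s$. We use the following facts now and postpone their proof to the end.

\begin{cla}\label{c5}
{\rm(a)} Let $i\ge1$, and consider the property that every form of rank $s$ has a free totally isotropic submodule of rank $i$. It holds over $\IC$ if and only if $s\ge2i-\max(\epsilon,0)$. It holds over all $\IQ_\ell$ if and only if $s\ge 2i-\epsilon$.

{\rm(b)} Suppose that $B$ is not of type {\rm I}, and let $n\ge1$ and $0\le b\le d$. Consider the property that, for all $\ell$, every non-degenerate free submodule of rank $b$ of $U_\ell$ contains every non-degenerate form of rank $n$. It holds if and only if $b\ge n-\epsilon$, or else $(n,b)=(1,2)$ and $B$ is exceptional.
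\end{cla}

\gap
To prove parts (1) and (2) of Theorem \ref{B}, we must decide when the pairs $\lambda f_x$ in \eqref{e3} are dense. View $x$ and $N$ as linear maps from $D_F^r$ to $U_F$ and to $D_F^m$, and view $S$ as a form on $D_F^n\subseteq D_F^r$. For a given $x$, the pair $(S,N)$ is obtained from some $t$ if and only if
\begin{equation}\label{e4}
N(\ker x)=0\quad\text{and}\quad D_F^n\cap\ker x\text{ is totally isotropic for }S.
\end{equation}
These conditions are clearly necessary. For the converse, recall that $D_F$ is semisimple and $h$ is non-degenerate. So $h(x,t'')$ can be any linear map killing $\ker x$, and $h(x',t')$ can be any sesquilinear form $\beta$ with $\beta(D_F^n\cap\ker x,\cdot)=0$. Choose a projector $\varpi$ of $D_F^n$ with kernel $D_F^n\cap\ker x$, and take
$$\beta(a,b)=S(\varpi a,b)-\tfrac12S(\varpi a,\varpi b).$$
Then $\beta(a,b)-\beta(b,a)^*=S(a,b)-S(a-\varpi a,b-\varpi b)=S(a,b)$, as required.

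If $r\le d$, we can take $x$ injective and obtain all pairs. If $r>d$ and $m>d$, a generic $N$ has too large an image to factor through $U_F$, and density fails. There remains the case $m\le d<r$. For $N$ in a dense open set, $N$ is surjective and $J=D_F^n\cap\ker N$ is free of rank $\max(n-m,0)$. Suppose that $J$ contains a free totally isotropic submodule $I$ of rank $i=\max(n-d,0)$. Let $J'$ be a complement of $J$ in $\ker N$. The quotient $D_F^r/(I\oplus J')$ is free of rank $\max(m,n)-i\le d$. So some $x$ has kernel $I\oplus J'$, and it satisfies \eqref{e4}. Thus we have density if $n\le d$. We also have density if $n>d$ and every form of rank $n-m$ has a free totally isotropic submodule of rank $n-d$.

For $n>d$ this last condition is necessary. Indeed, $D_F^n\cap\ker x$ always contains a free submodule of rank $n-d$, by semisimplicity. The free submodules of that rank form a compact space. So the pairs $(S,N)$ for which one of them is totally isotropic and killed by $N$ form a closed set. Density forces this set to contain all pairs. Taking $N$ generic and the restriction of $S$ to $J$ arbitrary, we obtain the condition.

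Finally, the inequality $n-m\ge2(n-d)-\epsilon$ says that $e\le2d+\epsilon$, and likewise with $\max(\epsilon,0)$ in place of $\epsilon$. Note also that $\max(m,n)\le d$ implies $e\le2d$. Parts (1) and (2) now follow from Claims \ref{c3} and \ref{c5}(a).

\gap
In part (3) we can no longer choose $\tau$ freely, because its values on torsion points are prescribed. Fix $\tau=(\lambda,\mu)$ with $\mu\ne0$. Replacing $x'$ by $x'+\mu^{-1}t'$ in \eqref{e3}, we see that the forms $\lambda f-\frac12\mu gf$ restrict on $\Delta_B$ to the pairs
\begin{equation}\label{e5}
\big(-\mu h(x',x'),\ h(x,t'')\big)+C(\tau),\qquad x\in U_\ell^r,
\end{equation}
where $C(\tau)$ is independent of $x$ and continuous in $\tau$. For a pair $(S,N)$, let $N'$ consist of the first $n$ rows of $N$, and put
$$\Omega=\begin{pmatrix}S&N'\\-N'^{\,*}&h(t'',t'')\end{pmatrix},$$
where $*$ denotes the conjugate transpose. This is a form of rank $e$.

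Assume the criterion in (3). Call $\tau$ \emph{generic} if $\mu\ne0$ and if, for each $B$, the tuple $t''$ is a basis of a free submodule $W\subseteq U_\ell$ on which $h$ has maximal rank. This means that $W$ is non-degenerate in types II--IV. In type I it means that $W$ has a radical of dimension at most one over each field factor of $D_\ell$. As $m\le d$, the generic $\tau$ form a non-empty Zariski open set, so they are dense.

We show that for generic $\tau$ the pairs $(h(x',x'),h(x,t''))$ are dense. The rows of $h(x,t'')$ after the $n$--th can be prescribed freely. So we may assume $n\ge1$, and for generic $(S,N')$ we must find $x'$ such that $(x',t'')$ has Gram matrix $\Omega$.

In types II--IV, choose $x_0'\in W^n$ with $h(x_0',t'')=N'$. For generic $S$ the form $S-h(x_0',x_0')$ is non-degenerate. By Claim \ref{c5}(b) with $b=d-m$, it is the Gram matrix of a tuple $x_1'$ in $W^\perp$. Take $x'=x_0'+x_1'$.

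In type I, we work over each field factor of $D_\ell$. The quotient of $\Omega$ by its radical is a symplectic space of dimension at most $e\le d+1$. Since $d$ is even, it embeds in the corresponding component of $U_\ell$. For generic $N'$, the radical of $\Omega$ meets the span of the last $m$ basis vectors trivially, because the radical of $W$ is at most a line and $n\ge1$. The images of these $m$ vectors are then independent, and Witt's extension theorem moves them to $t''$.

It follows from \eqref{e5} that, for generic $\tau$, the forms $\lambda f+\frac12\mu(z-gf)$ are dense in $\Hom(\Gamma,\IQ_\ell)$. Now let $\chi$ be any character of $\Gamma$. The $\tau\in T_{G,\ell}^*$ which agree with $\chi$ on $\Gamma[\ell^\infty]$ form a non-empty open set, so one of them is generic. The character $\chi-\tau\rho_{w_0}$ kills $\Gamma_\tors$, and therefore lifts to $\Hom(\Gamma,\IQ_\ell)$. By density and \eqref{e2}, we have $\chi=\tau\rho_w$ for some $w$. Claim \ref{c3} gives (Ex).

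\gap
Suppose next that all endomorphisms of $A$ are defined over $k$. The criterion in (3) is then unaffected by finite extensions, so it implies (Ex) over all of them. Conversely, assume (Ex) over all finite extensions. Each group $B(\bar k)$ has infinite rank \cite{FJ}, so we may enlarge $k$ until $r>d$ for all $B$. Part (1) gives $m\le d$. Fix a factor $B$ with $n\ge1$.

Fix also $\ell$ and $\tau_0=(\lambda_0,\mu_0)\in T_{G,\ell}^*$ with $\mu_0\ne0$. Take $j$ so large that $\mu$ does not vanish on the compact set $O=\tau_0+\ell^jT_{G,\ell}^*$. Extend the restriction of $\tau_0$ to $G[\ell^j]$ to a character $\chi_0$ of $\Gamma'=\Gamma+G[\ell^j]$. Let $\phi\in\Hom(\Gamma',\IQ_\ell)=\Hom(\Gamma,\IQ_\ell)$. By Claim \ref{c3} over $k(G[\ell^j])$, the character $\chi_0+\phi$ factors through reduction at a place $\fP\nmid\ell$ above a good prime of $k$. So it is the $\ell$--primary part of that reduction followed by a character $\tau$ of $\bar G[\ell^\infty]=G[\ell^\infty]$. Evaluation on $G[\ell^j]$ shows that $\tau\in O$. By Claim \ref{c1}(a), we have $\chi_0+\phi=\tau\rho_w$ on $\Gamma$ for some $w$.

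By \eqref{e2} and \eqref{e5}, all pairs $(S,N)$ therefore lie within a bounded distance of the set
$$\big\{(-\mu h(x',x'),\ h(x,t''))\ \big|\ \tau\in O,\ x\in U_\ell^r\big\}.$$
This set is stable under the bijective contraction $(S,N)\mapsto(\ell^2S,\ell N)$, so it is dense. Let $j$ tend to infinity. We conclude that, for the tuple $t''$ belonging to $\tau_0$ and for all $(S,N)$, the matrix $\Omega$ is a limit of Gram matrices of $e$--tuples in $U_\ell$. By scaling, the same is true for every $t''\in U_\ell^m$.

In type I such limits have matrix rank at most $d$. Take $h(t'',t'')$ of maximal rank and complete it to an alternating matrix $\Omega$ of rank at least $e-1$. This gives $e\le d+1$.

In the other types, let $t''$ be a basis of any non-degenerate free submodule $W$ of rank $m$. Take $N=0$ and any non-degenerate $S$. The isometry class of a non-degenerate form is open, so $S\perp W$ embeds in $U_\ell$. By Witt's cancellation theorem, $S$ embeds in $W^\perp$. Every non-degenerate free submodule of rank $d-m$ is such a $W^\perp$. By Claim \ref{c5}(b), either $e\le d+\epsilon$, or $e=1$ and $B$ is exceptional. So Theorem \ref{B} is reduced to Claim \ref{c5}.

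\gap
For this last step we use the classification of forms over local fields \cite[Chapters 6 and 10]{Scha}. Let $K$ be the subfield of the centre of $D$ fixed by $*$. A form of rank $s$ over $D_\ell$ has one component for each place $v\mid\ell$ of $K$. By Morita equivalence, the non-degenerate components are as follows.
\begin{itemize}
\item[I.] Alternating forms of dimension $s$ over $K_v$.
\item[II.] Alternating forms of dimension $2s$ if $D$ splits at $v$, and otherwise hermitian forms of dimension $s$ over the quaternion division algebra with its standard involution. There is one class for each $s$.
\item[III.] If $D$ splits at $v$, quadratic forms of dimension $2s$. They are classified by determinant and Hasse invariant. All values occur, except that a plane of determinant $-1$ is hyperbolic. Otherwise, skew-hermitian forms of dimension $s$ over the quaternion division algebra. They are classified by the determinant, which here is the reduced norm of a Gram matrix modulo squares. All values occur, except $-1$ for $s=1$.
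\item[IV.] If $v$ splits in the centre, there is one class for each $s$. Otherwise, hermitian forms of dimension $\delta s$ over a quadratic extension of $K_v$, where $\delta$ is the degree of $D$ over its centre. There are two classes for each $s\ge1$, distinguished by the determinant.
\end{itemize}
In types II--IV it follows that a non-degenerate form of rank $a$ embeds in every non-degenerate form of rank at least $a-\epsilon$. Indeed, the list provides an orthogonal complement with the required invariants. Over $\IC$ these types have exactly one non-degenerate class in each rank.

We prove (a). An alternating space of dimension $s$ has a totally isotropic subspace of dimension $\lceil s/2\rceil$, and no larger one if the form has maximal rank. This settles type I. In the other types it suffices to treat non-degenerate forms, because they are dense and the property is closed. The stated bounds are sufficient, since they allow us to embed the hyperbolic form of rank $2i$. The bound $s\ge2i$ is clearly necessary. In type IV with $s=2i$, a form which is not hyperbolic at some place violates the property. In type III with $s=2i$ or $s=2i+1$, take at a split place the sum of the anisotropic quadratic form of dimension $4$ and a hyperbolic form. Its Witt index is $s-2<2i$, so it violates the property too.

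We prove (b). We have just seen that $b\ge n-\epsilon$ is sufficient. In the exceptional case, $U_\ell$ is isometric to $S\perp(-S)$ for every non-degenerate $S$ of rank one, so this case is sufficient as well. Conversely, assume the property. Then $b\ge n$. If $b=n$, there is only one class of rank $n$ for every $\ell$, so the type is II. It remains to consider type III with $b=n+1$.

At a place $v$ where $D$ splits, let $Q$ be any non-degenerate subspace of dimension $2n+2$ of the quadratic space attached to $U_v$. Every quadratic form of dimension $2n$ and determinant $-\det Q$ embeds in $Q$, with a hyperbolic plane as complement. By cancellation there is only one such form. This forces $n=1$, and it forces $Q$ to be hyperbolic. If $d>2$, the ambient space contains $Q\perp\langle\alpha\rangle$ for some $\alpha\ne0$. It then contains the sum of a hyperbolic plane and $\langle\alpha,\alpha'\rangle$ for every $\alpha'\ne0$. This sum is not hyperbolic when $-\alpha\alpha'$ is not a square, a contradiction. Hence $b=d=2$, and $U_v$ is hyperbolic wherever $D$ splits.

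Finally, let $D$ be ramified at $v$. If $\det U_v\ne1$, there is a form of rank one with determinant $-\det U_v$. Its complement in $U_v$ would have rank one and determinant $-1$, which is impossible. So $\det U_v=1$ and $U_v$ is hyperbolic. Thus $B$ is exceptional, which completes the proof of Claim \ref{c5} and of Theorem \ref{B}.

\end{document}
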